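\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[The exact constant for symmetric summands]{The exact constant in the mean central limit theorem for symmetric summands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_n$ be the distribution function of the standardized sum of independent symmetric random variables $X_1,\ldots,X_n$ with total variance $\sigma^2$. We prove that
\[
\|F_n-\Phi\|_1\le \frac{c}{\sigma^3}\sum_{i=1}^nE|X_i|^3,
\qquad c=E\bigl||Z|-1\bigr|=0.535377\ldots,
\]
where $Z$ is standard normal with distribution function $\Phi$. The summands need not be identically distributed, $n$ is arbitrary, and a single random sign gives equality. Goldstein's lower bound for the $L^1$ Berry--Esseen constant is therefore the exact constant on the symmetric class.
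\end{abstract}

\maketitle

\section{Introduction}

Mean central limit theorems measure the error of the normal approximation by
\[
\|F-G\|_1=\int_{-\infty}^\infty|F(x)-G(x)|\,dx,
\]
also known as the Kantorovich or Wasserstein distance. Let $X_1,\ldots,X_n$ be independent, with mean zero and finite absolute third moments. Put $\sigma^2=\sum_iEX_i^2>0$, and let $F_n$ be the distribution function of $\sigma^{-1}\sum_iX_i$. Goldstein \cite{G10} and Tyurin \cite{Tyu} proved
\begin{equation}\label{BE}
\|F_n-\Phi\|_1\le\frac{C}{\sigma^3}\sum_{i=1}^nE|X_i|^3
\end{equation}
with $C=1$, improving the value $3$ in \cite{G07}. It was also shown in \cite{G10} that $C$ cannot be smaller than
\begin{equation}\label{defc}
c=E\bigl||Z|-1\bigr|=4\Phi(1)+4\varphi(1)-2\varphi(0)-3=0.535377\ldots,
\end{equation}
where $Z$ is standard normal with density $\varphi$. We close this gap for symmetric summands.

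\begin{theorem}\label{main}
If $X_1,\ldots,X_n$ are independent and symmetric about zero, with finite absolute third moments and $\sigma>0$, then
\[
\|F_n-\Phi\|_1\le\frac{c}{\sigma^3}\sum_{i=1}^nE|X_i|^3 .
\]
In particular, for identically distributed symmetric summands of variance one,
\[
\|F_n-\Phi\|_1\le \frac{c\,E|X_1|^3}{\sqrt n}\qquad\text{for every }n\ge1.
\]
Equality holds when $n=1$ and $P(X_1=\pm1)=1/2$.
\end{theorem}

We do not settle whether the symmetry assumption can be removed; see Section \ref{remarks}.

For identically distributed summands, Esseen \cite{Ess} found the limit of $\sqrt n\|F_n-\Phi\|_1$, and Zolotarev \cite{Zol} showed that the asymptotic constant is $1/2$. That value is also attained by random signs. Thus the symmetric class contains both the asymptotic extremizer and the worst known example for finite $n$. The smallest published constant in \eqref{BE} known to us is $1$, even for symmetric summands, and it is the one quoted in the recent paper \cite{DMR}. The zero bias bound of \cite{G10} cannot give less on this class, because the functional on which it rests equals $1$ at a random sign.

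Several related exact constants are known. For the supremum norm, Hipp and Mattner \cite{HM} treated symmetric binomial laws, Schulz \cite{Sch} all binomial laws, and He and Cheng \cite{HC} identically distributed summands with $n$ above a universal threshold. For test functions with a bounded third derivative, see \cite{Tyu,MS}. The best constant in the Gaussian tail bound for weighted sums of signs is found in \cite{BD}.

Since Theorem \ref{main} allows unequal summands, it can be applied conditionally. This gives bounds for dependent variables, and the best constant in an inequality for self-normalized sums of the kind studied in \cite{HS}.

\begin{corollary}\label{cor}
Suppose that the law of $(X_1,\ldots,X_n)$ is invariant under all changes of signs of the coordinates, and that $Q=\sum_iX_i^2>0$ almost surely. Then the distribution function $G$ of $Q^{-1/2}\sum_iX_i$ satisfies
\[
\|G-\Phi\|_1\le c\,E\Bigl[Q^{-3/2}\sum_i|X_i|^3\Bigr].
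\]
If $EQ=1$, the distribution function $F$ of $\sum_iX_i$ satisfies
\[
\|F-\Phi\|_1\le c\,E\Bigl[Q^{-1}\sum_i|X_i|^3\Bigr]+0.76\,E(\sqrt Q-1)^2 .
\]
In neither inequality can $c$ be decreased.
\end{corollary}

It is convenient to work with sums that are not standardized. Write $d(X,Y)$ for the $L^1$ distance between the distribution functions of $X$ and $Y$. For $X$ with mean zero and variance $v$, set
\[
w(X)=d(X,\sqrt vZ).
\]
Theorem \ref{main} then reads
\begin{equation}\label{unnorm}
w\Bigl(\sum_iX_i\Bigr)\le c\,\frac{\sum_iE|X_i|^3}{\sum_iEX_i^2}.
\end{equation}
Throughout, $\eps,\eps',\eps_1,\eps_2,\ldots$ are independent symmetric signs. For a finite list $A=(a_i)$ of positive weights, let
\[
S_A=\sum_ia_i\eps_i,\qquad V(A)=\sum_ia_i^2,\qquad
\rho(A)=\frac{\sum_ia_i^3}{V(A)},\qquad w(A)=w(S_A).
\]
A union of lists means their concatenation. The central case of the theorem is the following.

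\begin{proposition}\label{signs}
Every nonempty list $A$ satisfies $w(A)\le c\rho(A)$.
\end{proposition}

There is little room in this inequality. For $n$ unit weights, $w$ equals $0.5353\ldots$ when $n=1$ and $0.5317\ldots$ when $n=2$, and tends to $1/2$. Our approach is to regard a sum with comparable weights as a perturbed binomial variable. The quantile coupling of a binomial variable with $Z$ leaves the position of $Z$ inside each quantile cell undetermined. Matching that position with the perturbation gives a gain of first order in the size of the perturbation, while the right side of the inequality changes only to second order.

Section \ref{reduction} deduces Theorem \ref{main} from Proposition \ref{signs}. Section \ref{blocks} carries out the coupling for at most eight comparable weights. Section \ref{core} proves Proposition \ref{signs} by showing that eight weights suffice to rule out a shortest counterexample.

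We end the introduction with some preliminaries. As is well known,
\[
d(X,Y)=\sup_h|Eh(X)-Eh(Y)|=\inf E|X-Y|,
\]
where $h$ runs over the $1$-Lipschitz functions, and the infimum over couplings is attained by the monotone coupling. Hence $d$ is convex under mixtures and does not increase when an independent variable is added to both arguments. For independent mean zero $X,Y,Z$ with $\Var X=v$, it follows that
\begin{equation}\label{triangle}
w(X+Y)\le w(X)+w(\sqrt vZ+Y).
\end{equation}
We write $\varphi_v$ for the centered normal density of variance $v$, and use the constants
\[
\kappa=\frac{\|\varphi'''\|_1}{12}=\frac{\sqrt{2/\pi}\,(1+4e^{-3/2})}{12}=0.125834\ldots,
\qquad \|\varphi^{(4)}\|_1<2.801.
\]

\begin{lemma}\label{prelim}
\textup{(a)} If $Q\ge0$ is independent of $Z$ and $EQ=t^2$ with $t>0$, then
\[
d(\sqrt QZ,tZ)\le12\kappa\,(t-E\sqrt Q).
\]
\textup{(b)} If $X$ is symmetric with variance $v$, then $w(X)\le0.96\sqrt v\le1.8c\sqrt v$.
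\end{lemma}

\begin{proof}
(a) For $1$-Lipschitz $h$, the second derivative of $v\mapsto Eh(\sqrt vZ)$ is $-\frac14\int h'\varphi_v'''\le3\kappa v^{-3/2}$. Thus $Eh(\sqrt vZ)+12\kappa\sqrt v$ is concave in $v$. Apply Jensen's inequality for $h$ and for $-h$.

(b) Let $v=1$. Give $X$ and $Z$ the same sign and independent absolute values. It suffices to show that $f(x)=E|x-|Z||$ is at most $0.8+0.16x^2$ for $x\ge0$. The function $f$ is convex, with $f(0)<0.8$, $f(1)<0.8$ and $f(2)<1.237$. So $f\le0.8$ on $[0,1]$, and $f\le0.16+0.64x$ on $[1,2]$. As $f$ is $1$-Lipschitz, $f\le x-0.763$ on $[2,\infty)$. All three lines lie below the parabola.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Given $|X_1|,\ldots,|X_n|$, the sum is a weighted sum of independent signs. Proposition \ref{signs} and convexity give the first bound, and also
\[
d\Bigl(\sum_iX_i,\sqrt QZ\Bigr)\le c\,E\Bigl[Q^{-1}\sum_i|X_i|^3\Bigr].
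\]
Now use Lemma \ref{prelim}(a) and $2(1-E\sqrt Q)=E(\sqrt Q-1)^2$. A single sign gives equality in both bounds.
\end{proof}

\section{Reduction to sums of signs}\label{reduction}

In this section we assume Proposition \ref{signs} and prove \eqref{unnorm}. Mixtures that preserve the variance, used as in \cite{Hoe,G10,Tyu}, reduce each $|X_i|$ to two values. Passing from two values to one changes the variance, and this has a cost. We pay for it by noting that the uniform law on $\{\pm a,\pm b\}$ is itself the law of a sum of two weighted signs, whose third absolute moments have a smaller total. The comparison comes down to an elementary inequality.

\begin{lemma}\label{elementary}
Let $k=12\kappa/c=2.8204\ldots$. Suppose that $\mu>0$, $1\le t\le y\le(1+\mu^2/2)^{1/2}$ and $\nu\le\min\{(1-\mu)_+,\,1.8-\mu\}$. Then
\[
P:=\frac{ky^2t^2}{(1+y)(t+1)(t+y)}\le\frac{t^2}{\mu}-\nu .
\]
\end{lemma}

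\begin{proof}
Put $y_0=(1+\mu^2/2)^{1/2}$ and
\[
f(y)=\frac{ky^2}{(1+y)(1+\sqrt y)^2}.
\]
On $[1,\infty)$ the function $f$ increases and $f(y)/y$ decreases. Since $(t+1)(t+y)\ge t(1+\sqrt y)^2$, we have $P\le tf(y_0)$. At $\mu=1.8$ one finds $f(y_0)<0.55<1/1.8$.

If $\mu\le1.8$, then $P\le0.55t^2$, and the claim follows from $1/\mu\ge0.55+(1-\mu)_+$.

Next let $\mu=1.8u$ with $1\le u\le2.9$. As $f(y_0)/\mu$ decreases in $\mu$, we have $P\le tu/1.8$. It is therefore enough that
\[
t^2-u^2t+3.24u(u-1)\ge0\qquad(t\ge1).
\]
For $u^2\le2$ the left side increases in $t$ and equals $(u-1)(2.24u-1)\ge0$ at $t=1$. For $\sqrt2\le u\le2.9$ its discriminant is negative, since $u^3<12.96(u-1)$ at both endpoints and hence, by convexity, between them.

Finally let $\mu\ge5.22$. As $P$ increases in $t$, it is at most $\frac k2y_0^3/(1+y_0)^2$. This is less than $3.39$ at $\mu=5.22$, and its derivative in $\mu$ is at most $k/(2\sqrt2)<1$. Hence $P\le\mu-1.8\le-\nu$.
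\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both sides of \eqref{unnorm} are continuous under $L^3$ convergence of the summands, so we may assume finite supports. The law of $X_i^2$ is then a finite mixture of laws on at most two points, all with the same mean. Under such mixtures the left side of \eqref{unnorm} is convex and the right side is affine. Thus we may assume that each $|X_i|$ takes at most two values.

We use induction on the number of summands whose absolute value is not constant, with $n$ arbitrary. If there are none, Proposition \ref{signs} applies. Otherwise choose among them a summand $X$ for which the maximum of $|X|$ is largest. Let $0\le b<a$ be the values of $|X|$, and let $Y$ be the sum of the other summands. By adding a summand $\delta\eps$ and letting $\delta\to0$, we may assume that $\Var Y>0$.

Consider the following variables, independent of $Y$:
\[
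X_-=b\eps,\qquad X_+=a\eps,\qquad X_0=\frac{a+b}2\,\eps+\frac{a-b}2\,\eps'.
\]
The variable $|X_0|$ is uniform on $\{a,b\}$. So the law of $X$ is a mixture of that of $X_0$, with some weight $\theta\in(0,1]$, and that of $X_*$, where $X_*$ is either $X_-$ or $X_+$. Let $x,y,t$ be the standard deviations of $Y+X_*$, $Y+X_0$ and $Y+X$. Then
\[
t^2=(1-\theta)x^2+\theta y^2,\qquad |x^2-y^2|=\ell:=\frac{a^2-b^2}2.
\]

As the law of $|X|$ varies on $\{a,b\}$, the sum of the third absolute moments is an affine function $\mu v+\nu$ of the total variance $v$, with
\[
\mu=\frac{a^3-b^3}{a^2-b^2}\in[a,3a/2].
\]
Our goal is $w(Y+X)/c\le\mu+\nu/t^2$. Counting $X_0$ as two summands lowers the sum of third moments by
\[
\frac{a^3+b^3}2-\Bigl(\frac{a+b}2\Bigr)^3-\Bigl(\frac{a-b}2\Bigr)^3
=\ell^2\,\frac{a+2b}{(a+b)^2}\ge\frac{\ell^2}\mu .
\]
Let $x_-$ be the standard deviation of $Y+X_-$. By the choice of $X$, every summand of $Y+X_-$ is bounded by $\max\{a,x_-\}$. Hence $\mu+\nu/x_-^2\le\max\{\mu,x_-\}$, that is,
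\begin{equation}\label{nu}
\nu\le x_-^2(x_--\mu)_+.
\end{equation}

Apply the induction hypothesis to $Y+X_*$ and $Y+X_0$. Convexity and Lemma \ref{prelim} give
\begin{equation}\label{mix}
\frac{w(Y+X)}c\le(1-\theta)\min\Bigl\{\mu+\frac\nu{x^2},\,1.8x\Bigr\}
+\theta\Bigl(\mu+\frac{\nu-\ell^2/\mu}{y^2}\Bigr)
+k\bigl(t-(1-\theta)x-\theta y\bigr).
\end{equation}
We have the identities
\[
\frac{1-\theta}{x^2}+\frac\theta{y^2}-\frac1{t^2}=\frac{\theta(1-\theta)\ell^2}{x^2y^2t^2},
\qquad
t-(1-\theta)x-\theta y=\frac{\theta(1-\theta)\ell^2}{(x+y)(t+x)(t+y)}.
\]
They show that the right side of \eqref{mix} is at most $\mu+\nu/t^2$ whenever
\begin{equation}\label{suff}
\frac{\nu}{x^2t^2}+\frac{ky^2}{(x+y)(t+x)(t+y)}\le\frac1\mu .
\end{equation}

Suppose first that $X_*=X_+$. Then $x_-\le y\le t\le x$ and $x\ge a\ge2\mu/3$. By \eqref{nu}, the first term of \eqref{suff} is at most $(x_--\mu)_+/x_-^2\le1/(4\mu)$. The second is at most
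\[
\frac{ky}{2(x+y)^2}\le\frac k{8x}\le\frac{0.53}\mu.
\]
So \eqref{suff} holds.

Now suppose that $X_*=X_-$, and rescale so that $x=1$. Then $1\le t\le y$ and $y^2=1+\ell\le1+\mu^2/2$. If $\nu>1.8-\mu$, replace $\nu$ by $1.8-\mu$. This leaves the minimum in \eqref{mix} unchanged. As $\theta/y^2\le1/t^2$, it lowers the target $\mu+\nu/t^2$ at least as much as it lowers the right side of \eqref{mix}. Thus, in view of \eqref{nu}, we may assume the hypotheses of Lemma \ref{elementary}, whose conclusion is \eqref{suff}.

This proves the inequality. For a single sign the monotone coupling gives $w(\eps)=E||Z|-1|=c$.
\end{proof}

\section{Bounds for at most eight comparable weights}\label{blocks}

Fix $m\ge1$. Let $B=B_m=\eps_1+\cdots+\eps_m$ and $K=(B+m)/2$, and put $p_k=P(K=k)$ and $u_k=P(K\le k)$. The function
\[
I(u)=\varphi(\Phi^{-1}(u)),\qquad I(0)=I(1)=0,
\]
is concave, with $I'=-\Phi^{-1}$. Call a standard normal variable $Z$ \emph{adapted} if $u_{K-1}\le\Phi(Z)\le u_K$. For every adapted $Z$,
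\[
E|B-\sqrt mZ|=w(B),\qquad E[BZ]=J_m:=2\sum_{k=0}^{m-1}I(u_k).
\]
Define
\[
\gamma_m=J_{m+1}-J_m,\qquad
\omega_k=\min_{1/3\le t\le2/3}\frac{p_k}{I(u_{k-1}+tp_k)}.
\]
The minimum occurs where the argument of $I$ is closest to $1/2$. Table \ref{T1} lists $J_m$ to five decimals. It also defines numbers $g_m$, chosen so that
\begin{equation}\label{gm}
g_m\le\frac1{\sqrt{24}}\Biggl(\,\sum_{k=1}^{m-1}\binom{m-2}{k-1}2^{2-m}\omega_k^{2/3}\Biggr)^{3/2}.
\end{equation}
Its last row is justified by Lemma \ref{L2}(c) for $m\ge3$, and by \eqref{values} for $m=2$.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|ccccccccc}
$m$&1&2&3&4&5&6&7&8&9\\ \hline
$J_m$&0.79788&1.27111&1.62130&1.90803&2.15605&2.37771&2.58004&2.76742&2.94279\\
$g_m$&&&&0.179&0.160&0.148&0.137&0.130&\\
$w(B_m)\le$&$c$&0.532&0.526&0.518&0.513&0.510&0.508&0.506&
\end{tabular}
\caption{Constants of the binomial coupling.}\label{T1}
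\end{table}

From the table, for $m\le8$,
\begin{equation}\label{checks}
J_m+\gamma_m/3\le\sqrt m,\qquad J_m^2/m+\gamma_m^2\le1,\qquad g_m\le\gamma_m\quad(m\ge4).
\end{equation}

The next lemma produces the first order gain. We use Szarek's inequality \cite{Sza}, which states that $E|S_A|\ge\sqrt{V(A)/2}$ for every list $A$.

\begin{lemma}\label{coupling}
Let $\xi=\sum_{i=1}^m\eta_i\eps_i$, where $\sum_i\eta_i=0$ and $\sum_i\eta_i^2=\tau^2$. Let $S_R$ be a weighted sum of further independent signs, with variance $r^2$.
\begin{enumerate}
\item[(a)] There is an adapted $Z$ with $E[\xi Z]=0$ and $E[S_RZ]\ge\gamma_mr$.
\item[(b)] If $4\le m\le8$, there is an adapted $Z$ with $E[\xi Z]\ge g_m\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y=S_R$ in (a) and $Y=\xi$ in (b). In both cases $E[Y\mid K]=0$. Order the values of $(K,Y)$ lexicographically, and assign to them consecutive subintervals of $[0,1]$ whose lengths are their probabilities. Using independent randomization, let $\Phi(Z)$ be uniform on the interval assigned to $(K,Y)$. Then $Z$ is adapted.

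Let $\Lambda_k(t)$ be the integral over $[t,1]$ of the quantile function of $Y$ given $K=k$. It is concave and vanishes at $0$ and $1$. Let $Y'$ be a conditionally independent copy of $Y$ given $K$. Integration by parts gives
\begin{equation}\label{lorenz}
E[YZ\mid K=k]=\int_0^1\Lambda_kq_k,\qquad
\int_0^1\Lambda_k=\frac14E\bigl[|Y-Y'|\bigm|K=k\bigr],
\end{equation}
where $q_k(t)=p_k/I(u_{k-1}+tp_k)$ is a convex function.

(a) We have $E[\xi Z]=0$ because $E[\xi\mid K,Y]=0$. The function $\Lambda_k=\Lambda$ does not depend on $k$ and is symmetric about $1/2$. By Szarek's inequality, $\lambda:=E|Y-Y'|\ge r$. On $(0,1/2]$ the ratio $\Lambda(t)/t$ decreases. So $\Lambda(t)-\lambda t$, whose integral there is zero, is first nonnegative and then nonpositive. The function $q_k(t)+q_k(1-t)$ decreases on the same interval. Therefore
\[
\int_0^1\Lambda q_k\ge r\int_0^1\min\{t,1-t\}\,q_k(t)\,dt.
\]
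The last integral is the value that \eqref{lorenz} gives for $Y=\eps$. In that case the lexicographic coupling is monotone for $B+\eps$, so that $E[\eps Z]=J_{m+1}-J_m$. Averaging over $k$ proves (a).

(b) The centroid of a nonnegative concave function on $[0,1]$ lies in $[1/3,2/3]$. With $D=Y-Y'$, Jensen's inequality and \eqref{lorenz} therefore give $E[YZ]\ge\frac14E[\omega_K|D|]$. By H\"older's inequality,
\[
E[\omega_K|D|]\ge\frac{(E[\omega_K^{2/3}D^2])^{3/2}}{(ED^4)^{1/2}}.
\]
For $i\ne j$ we have $E[\eps_i\eps_j\mid K]=(B^2-m)/(m(m-1))$, and so
\[
E[Y^2\mid K]=\tau^2\,\frac{m^2-B^2}{m(m-1)}=\tau^2\,\frac{4K(m-K)}{m(m-1)}.
\]
Thus $E[\omega_K^{2/3}D^2]$ is $2\tau^2$ times the sum in \eqref{gm}. Moreover $EY^4=3\tau^4-2\sum_i\eta_i^4\le(3-2/m)\tau^4$ and $\Var(B^2)=2m(m-1)$. For $m\ge4$ this gives
\[
ED^4=2EY^4+6E\bigl[E[Y^2\mid K]^2\bigr]\le\Bigl(12-\frac4m+\frac{12}{m(m-1)}\Bigr)\tau^4\le12\tau^4.
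\]
Now (b) follows from \eqref{gm}.
\end{proof}

To turn correlations into distances, set
\[
M(V,J)=(2V-2J\sqrt V)^{1/2}.
\]
This $L^2$ bound is too large at the binomial law itself. We shall use it for perturbations of moderate size and reach smaller ones by interpolation.

\begin{lemma}\label{L2}
\begin{enumerate}
\item[(a)] If $EX=0$, $EX^2=V$ and $E[XZ]\ge J$, then $w(X)\le M(V,J)$. For every vector $u$ with $|u|\le1$, the map $x\mapsto M(|x|^2,\langle x,u\rangle)$ is convex.
\item[(b)] Let $E[Y\mid B]=0$ and $EY^2=y^2$. Suppose that $E[YZ]\ge j$ for an adapted $Z$, where $J_m+j\le\sqrt m$. Then, for $0\le\theta\le1$,
\[
w(B+\theta Y)\le(1-\theta)w(B)+\theta M(m+y^2,J_m+j).
\]
\item[(c)] $w(B_m)\le m-\sqrt mJ_m+\frac13(1+e^{-\pi^2m/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim holds because $E(X-\sqrt VZ)^2\le M(V,J)^2$. The map in the second is the Euclidean norm of the pair of nonnegative convex functions $(|x|^2-\langle x,u\rangle^2)^{1/2}$ and $|x|-\langle x,u\rangle$.

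(b) By convexity, $(m+\theta^2y^2)^{1/2}=(1-\theta)\sqrt m+\theta z$ for some $z\in[\sqrt m,\sqrt{m+y^2}]$. Hence
\[
w(B+\theta Y)\le(1-\theta)E|B-\sqrt mZ|+\theta E|B+Y-zZ|.
\]
The square of the last expectation is at most $m+y^2+z^2-2z(J_m+j)$, which increases in $z\ge\sqrt m$.

(c) Let $\chi$ be the function of period $2$ equal to $|x|-x^2/2$ on $[-2,2]$. Then $|x|\le x^2/2+\chi(x)$ for all $x$, and
\[
\chi(x)=\frac13-\frac2{\pi^2}\sum_{j\ge1}\frac{\cos(\pi jx)}{j^2}.
\]
Take $x=\sqrt mZ-B$ with $Z$ adapted. As $B-m$ is even, $\chi(x)=\chi(\sqrt mZ-m)$. Taking expectations proves the claim.
\end{proof}

Two or three weights require direct evaluation. The monotone coupling expresses $w(A)$ as a finite sum through the formula
\[
\int_u^{u'}|y-\Phi^{-1}(t)|\,dt=2I(v)-I(u)-I(u')+y(2v-u-u'),
\]
where $v$ is the point of $[u,u']$ closest to $\Phi(y)$. It gives
\begin{equation}\label{values}
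\begin{gathered}
w(1,1)<0.532,\qquad w(1,\tfrac23)<0.353,\qquad w(1,\tfrac14)<0.404,\\
w(1,1,\tfrac23)<0.327,\qquad w(1,\tfrac23,\tfrac23)<0.296.
\end{gathered}
\end{equation}

\begin{lemma}\label{few}
\begin{enumerate}
\item[(a)] If $1/4\le x\le2/3$, then $w(1,x)+\kappa/\sqrt{1+x^2}\le c$.
\item[(b)] Let $m\in\{2,3\}$, and let $A$ consist of weights $1=a_1\ge\cdots\ge a_m\ge2/3$ with mean $\alpha$. Then $w(A)\le c\alpha-(1-a_m)/5$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each of these regions the $2^m$ signed sums keep a fixed weak order, so one coupling of the signs with $Z$ is optimal throughout. For that coupling, $E|S_A-zZ|+\sqrt{2/\pi}\,z$ is convex in $(A,z)$ and nondecreasing in $z$. Hence $w(A)+\sqrt{2/\pi}\sqrt{V(A)}$ is convex on the region.

For (a), let $l(x)=(4+x)/\sqrt{17}\le\sqrt{1+x^2}$. The quantity to be bounded is at most the convex function
\[
w(1,x)+\sqrt{2/\pi}\,\bigl(\sqrt{1+x^2}-l(x)\bigr)+\kappa/l(x).
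\]
By \eqref{values}, this is below $0.527$ at both endpoints.

For (b), the function
\[
w(A)+\sqrt{2/\pi}\,\bigl(\sqrt{V(A)}-\sqrt m\,\alpha\bigr)-c\alpha+(1-a_m)/5
\]
is convex, and its second term is nonnegative. By \eqref{values} and Table \ref{T1}, it is negative at the vertices $(1,1)$, $(1,\frac23)$ and $(1,1,1)$, $(1,1,\frac23)$, $(1,\frac23,\frac23)$.
\end{proof}

We now collect these estimates in the form needed later. A \emph{block} is a list $A$ of $m$ weights in $[2/3,1]$, where $2\le m\le8$, whose largest weight is $1$ if $m\le7$. Put
\[
\alpha=\frac1m\sum_ia_i,\qquad \tau^2=\sum_i\Bigl(\frac{a_i}\alpha-1\Bigr)^2,\qquad
e_m=\begin{cases}c,&m\le7,\\0.506,&m=8.\end{cases}
\]
For $m\le3$, call the block \emph{tight} if $\min_ia_i\ge0.78$. For $m\ge4$, call it tight if $\tau\le0.28$. Call a list $D$ containing $A$ \emph{safe} if
\[
w(D)+\frac\kappa{\sqrt{V(D)}}\le c\quad\text{when }m\le7,
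\qquad w(D)\le0.465\quad\text{when }m=8.
\]

\begin{proposition}\label{block}
Let $A$ be a block and $R$ any list, and set $r=\sqrt{V(R)}$ and $s=r/\alpha$. In \textup{(b)} and \textup{(c)}, assume that $\alpha\ge0.9$ if $m=8$.
\begin{enumerate}
\item[(a)] If $A$ is tight, then $w(A)\le e_m\alpha$. If $m=8$, then $w(A)\le0.51\alpha$ in all cases.
\item[(b)] If $A$ is not tight, then $A$ is safe.
\item[(c)] If $A$ is tight and $\alpha/3\le r\le2/3$, then $A\cup R$ is safe.
\item[(d)] If $\frac53\tau^2<s^2\le\frac19$, then
\[
w(A\cup R)\le\alpha\Bigl[e_m-\frac cm\Bigl(s^2-\frac53\tau^2\Bigr)\Bigr].
\]
\end{enumerate}
\end{proposition}

\begin{proof}
We have $S_A/\alpha=B+\xi$ with $\xi$ as in Lemma \ref{coupling}. Define
\[
P_m(\tau)=M(m+\tau^2,J_m+g_m\tau),\qquad
Q_m(\tau,s)=M(m+\tau^2+s^2,J_m+\gamma_ms).
\]
Lemmas \ref{coupling} and \ref{L2}(a) give
\begin{equation}\label{PQ}
w(A)\le\alpha P_m(\tau)\quad(m\ge4),\qquad w(A\cup R)\le\alpha Q_m(\tau,s).
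\end{equation}
The side conditions for all uses of Lemma \ref{L2} below follow from \eqref{checks}. In particular, $P_m$ is convex. Table \ref{T2} records the values we need; the function $\Gamma_m$ is defined in part (c).

\begin{table}[ht]
\centering\small
\begin{tabular}{c|ccccccc}
$m$&2&3&4&5&6&7&8\\ \hline
$P_m(0.28)$&&&0.498&0.488&0.478&0.474&0.468\\
$P_m(\sqrt{m/24})$&&&0.496&0.493&0.492&0.501&0.507\\
$Q_m(1/\sqrt{15},1/3)$&0.510&0.485&0.467&0.456&0.449&0.444&0.440\\
$\Gamma_m$ at the vertices&0.532&0.509&0.524&0.512&0.503&0.496&0.446
\end{tabular}
\caption{Upper bounds used in Proposition \ref{block}.}\label{T2}
\end{table}

Summing $(1-a_i)(a_i-2/3)\ge0$ gives
\begin{equation}\label{taumax}
\tau^2\le\frac{m(1-\alpha)(\alpha-2/3)}{\alpha^2}\le\frac m{24}.
\end{equation}
Also $\sum_i(1-a_i)^2\le m^2(1-\alpha)^2$, which can be rewritten as
\begin{equation}\label{alphamax}
\alpha+\frac{\alpha\tau}{\sqrt{m(m-1)}}\le1.
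\end{equation}
Let $\alpha_m=(1+0.28/\sqrt{m(m-1)})^{-1}$.

(a) For $m\le3$, use Lemma \ref{few}(b). For a tight block with $m\ge4$, Lemma \ref{L2}(b) with $\theta=\tau/0.28$ bounds $w(A)/\alpha$ by a convex combination of $w(B_m)$ and $P_m(0.28)$. Both are at most $e_m$. If $m=8$ and $\tau>0.28$, use \eqref{PQ}, \eqref{taumax} and the convexity of $P_8$.

(b) Note that $V(A)\ge m\alpha^2$. For $m\le3$ we have $\alpha\le1-0.22/m$, and Lemma \ref{few}(b) gives
\[
w(A)+\frac\kappa{\sqrt{V(A)}}\le c\alpha-0.044+\frac\kappa{\alpha\sqrt m}.
\]
The right side increases in $\alpha\ge2/3$ and is below $0.533$ at $\alpha=1-0.22/m$.

For $4\le m\le7$ we have $\alpha\le\alpha_m$ by \eqref{alphamax}, and $P_m(\tau)\le0.501$ by convexity. In the same way,
\[
w(A)+\frac\kappa{\sqrt{V(A)}}\le0.501\,\alpha_m+\frac\kappa{\alpha_m\sqrt m}<0.532.
\]
For $m=8$, the assumption $\alpha\ge0.9$ and \eqref{taumax} give $\tau\le1/2$. As $P_8(1/2)<0.479$ and $\alpha_8<0.964$, we obtain $w(A)<0.462$.

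(c) By the Cauchy--Schwarz inequality, $\sqrt{V(A\cup R)}\ge(m\alpha+r/2)/\sqrt{m+1/4}$. Set
\[
\Gamma_m=M\bigl(V(A)+r^2,\,J_m\alpha+\gamma_mr\bigr)+\mathbf 1_{\{m\le7\}}\,\frac{\kappa\sqrt{m+1/4}}{m\alpha+r/2}.
\]
By \eqref{PQ}, it suffices to show that $\Gamma_m\le c$ for $m\le7$ and that $\Gamma_8\le0.465$.

For $m\le3$ the function $\Gamma_m$ is convex in $(A,r)$. With the weights in decreasing order, the admissible set is a polytope. At its vertices $r\in\{\alpha/3,2/3\}$, and $A$ is one of
\[
(1,1),\quad(1,0.78),\qquad(1,1,1),\quad(1,1,0.78),\quad(1,0.78,0.78).
\]

For $m\ge4$ we have $V(A)=m\alpha^2+(\alpha\tau)^2$, and $\Gamma_m$ is convex in $(\alpha,\alpha\tau,r)$. Here $\alpha\ge0.78$: for $m\le7$ this follows from $1/\alpha-1\le\tau$. Together with \eqref{alphamax}, $0\le\tau\le0.28$ and the bounds on $r$, this confines $(\alpha,\alpha\tau,r)$ to a polytope. At its vertices $r\in\{\alpha/3,2/3\}$, and $(\alpha,\tau)$ is one of
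\[
(1,0),\quad(\alpha_m,0.28),\quad(0.78,0.28),\quad(0.78,0).
\]
The last row of Table \ref{T2} bounds $\Gamma_m$ at all these vertices, which proves (c). The largest value always has $r=2/3$. It occurs at $(1,0.78)$ for $m=2$, at $(1,0.78,0.78)$ for $m=3$, and at $(\alpha_m,0.28)$ for $m\ge4$.

(d) The derivative of $Q_m(z,1/3)^2$ with respect to $z^2$ is at least $1$. For $z^2\le1/15$ we therefore have $Q_m(z,1/3)\le0.51$, and the derivative of $Q_m(z,1/3)$ with respect to $z^2$ exceeds $0.98>5c/(3m)$. Since $Q_m(1/\sqrt{15},1/3)\le e_m$, it follows that
\[
Q_m(z,1/3)\le e_m-\frac cm\Bigl(\frac19-\frac53z^2\Bigr)\qquad(z^2\le1/15).
\]
Put $\theta=3s$ and $z=\tau/\theta$. Apply Lemma \ref{L2}(b) to $Y=(\xi+S_R/\alpha)/\theta$, with the coupling of Lemma \ref{coupling}(a). We obtain
\[
\frac{w(A\cup R)}\alpha\le e_m-\theta\,\frac cm\Bigl(\frac19-\frac53z^2\Bigr).
\]
As $\theta\ge\theta^2$, this proves (d).
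\end{proof}

\section{Bound for sums of signs}\label{core}

We first estimate the cost of adding signs to a normal variable. The method is Lindeberg's replacement scheme. It is combined with the fact that the zero bias distribution \cite{GR} of a sign is uniform.

\begin{lemma}\label{adding}
\begin{enumerate}
\item[(a)] If $a,v>0$ and $V=v+a^2$, then
\[
w(\sqrt vZ+a\eps)\le4\kappa\,\frac{(\sqrt V-\sqrt v)^2}{\sqrt v}\le\frac{\kappa a^4}{v\sqrt V}
=a^2\Bigl(1+\sqrt{\frac Vv}\Bigr)\Bigl(\frac\kappa{\sqrt v}-\frac\kappa{\sqrt V}\Bigr).
\]
\item[(b)] If the list $T=(b_j)$ has weights at most $1$, $v\ge3$ and $V=v+V(T)$, then
\[
w(\sqrt vZ+S_T)\le\Bigl[\frac\kappa{(V-1)^{3/2}}+\frac{0.0463}{(v-5/2)(V-5/2)}\Bigr]\sum_jb_j^4.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the sum of a nondegenerate normal variable and an independent bounded variable. Let $Z'$ be standard normal and $U$ uniform on $[-1,1]$, with $Y,Z',U,\eps$ independent. For $0\le t\le1$, let $f_t$ be the density of $Y_t=Y+a\sqrt{1-t}\,Z'$. For $1$-Lipschitz $h$, set $h_t(x)=Eh(x+Y_t)$. The heat equation and the identity $E[\eps g(b\eps)]=bEg'(bU)$ give
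\[
\frac d{dt}Eh_t(a\sqrt t\,\eps)=\frac{a^2}2\bigl[Eh_t''(a\sqrt t\,U)-Eh_t''(a\sqrt t\,\eps)\bigr].
\]
By the error bound for the trapezoidal rule, the bracket is at most $\frac13a^2t\|h_t^{(4)}\|_\infty\le\frac13a^2t\|f_t'''\|_1$ in absolute value. Therefore
\begin{equation}\label{swap}
d(Y+a\eps,Y+aZ')\le\frac{a^4}6\int_0^1t\,\|f_t'''\|_1\,dt\le\frac{a^4}{12}\|f_1'''\|_1.
\end{equation}

(a) For $Y=\sqrt vZ$ the middle term of \eqref{swap} is $2\kappa\int_v^V(V-x)x^{-3/2}dx$, which equals the first bound. The second follows from $(\sqrt V+\sqrt v)^2\ge4\sqrt{vV}$.

(b) By \eqref{triangle} and the last expression in (a), which telescopes, every sublist $T'$ of $T$ satisfies
\begin{equation}\label{rough}
w(\sqrt2Z+S_{T'})\le\kappa\,(1+\sqrt{3/2})/\sqrt2<0.198.
\end{equation}
Arrange the $b_j$ in increasing order. Put
\[
v_j=v+\sum_{i\le j}b_i^2,\qquad Y_j=\sqrt{v_{j-1}}\,Z+\sum_{i>j}b_i\eps_i.
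\]
Let $\Delta_j$ be the distribution function of $\sqrt2Z+\sum_{i>j}b_i\eps_i$ minus the normal one of equal variance. The density of $Y_j$ is $\varphi_{V-b_j^2}+\Delta_j*\varphi_{v_{j-1}-2}'$. By \eqref{rough}, its third derivative has $L^1$ norm at most
\[
\frac{12\kappa}{(V-1)^{3/2}}+\frac{0.198\cdot2.801}{(v_{j-1}-2)^2}.
\]
Replace the signs by normal variables one at a time, using \eqref{swap} with $Y=Y_j$. This gives
\[
w(\sqrt vZ+S_T)\le\sum_jb_j^4\Bigl[\frac\kappa{(V-1)^{3/2}}+\frac{0.0463}{(v_{j-1}-2)^2}\Bigr].
\]
Since $(v_{j-1}-2)^2\ge(v_{j-1}-5/2)(v_j-5/2)$, another telescoping sum shows that
\[
\sum_j\frac{b_j^2}{(v_{j-1}-2)^2}\le\frac{V-v}{(v-5/2)(V-5/2)}.
\]
The sequence $b_j^2$ increases and $(v_{j-1}-2)^{-2}$ decreases. Chebyshev's sum inequality, with weights $b_j^2/(V-v)$, now gives (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{signs}]
Suppose that the claim fails. Let $L=(a_1,\ldots,a_n)$ be a shortest list with $w(L)>c\rho(L)$, scaled and ordered so that $1=a_1\ge\cdots\ge a_n$. Then $n\ge2$. Write $V=V(L)$ and $\rho=\rho(L)$. Call a weight \emph{large} if it exceeds $2/3$, and \emph{small} otherwise.

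\smallskip
\emph{Step 1: consequences of minimality.} Let $L'$ be $L$ without $a_1$, and let $v=V-1$. Then $\rho-\rho(L')=(1-\rho)/v$. By \eqref{triangle} and minimality,
\[
c\rho<w(L)\le c\rho(L')+w(\sqrt vZ+\eps).
\]
Lemma \ref{adding}(a) now yields
\begin{equation}\label{deficit}
c(1-\rho)<4\kappa\sqrt v\,(\sqrt{v+1}-\sqrt v)^2\le\min\Bigl\{\frac\kappa{\sqrt V},\,0.0969\Bigr\},
\end{equation}
since the middle expression is largest at $v=1/3$. In particular, $w(L)+\kappa/\sqrt V>c$.

Adding a small weight to a list $D$ with $V(D)\ge1$ cannot increase $w(D)+\kappa/\sqrt{V(D)}$. This follows from \eqref{triangle} and Lemma \ref{adding}(a), because $\frac49(1+\sqrt{13/9})<1$. Consequently,
\begin{equation}\label{unsafe}
w(D)+\frac\kappa{\sqrt{V(D)}}>c\qquad\text{for every sublist $D$ containing all the large weights.}
\end{equation}

\smallskip
\emph{Step 2: there are at least two large weights.} Suppose that $a_2\le2/3$. Lemma \ref{few}(a) and \eqref{unsafe} force $a_2<1/4$. With $r^2=V-1$ we then have $1-\rho\ge\frac34r^2/(1+r^2)$, and \eqref{deficit} gives $r<0.565$.

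By Lemmas \ref{coupling}(a) and \ref{L2}(a) with $m=1$,
\[
w(L)\le M(1+r^2,J_1+\gamma_1r).
\]
The right side is convex in $r$ and is below $0.438$ at $r=0.42$ and at $r=0.565$. If $r\ge0.42$, it follows that $w(L)<0.438<c-0.0969<c\rho$.

If $r<0.42$, we apply Lemma \ref{L2}(b) with $\theta=r/0.42$, as we may because $J_1+0.42\gamma_1<1$. It gives
\[
w(L)\le c-0.23r\le c(1-r^2)\le c\rho.
\]
Both cases contradict the choice of $L$.

\smallskip
\emph{Step 3: the list is close to a binomial one.} Let $N\ge2$ be the number of large weights and let $m=\min\{N,8\}$. Split $L$ into three lists: $A$ consists of the $m$ smallest large weights, $T$ of the other large weights, and $R_0$ of the small weights. Then $A$ is a block, and we use its parameters $\alpha$ and $\tau$. The list $T$ is empty unless $m=8$.

We claim that $A\cup R$ is not safe for any sublist $R$ of $R_0$, including the empty one, and that $\alpha>0.9$ if $m=8$. For $m\le7$ this is \eqref{unsafe}.

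For $m=8$, let $v=V(A\cup R)\ge8\alpha^2>3$ and $V'=v+V(T)$. By \eqref{unsafe}, \eqref{triangle} and Lemma \ref{adding}(b),
\[
c-w(A\cup R)<\frac{\kappa(V'-v)}{(V'-1)^{3/2}}+\frac\kappa{\sqrt{V'-1}}+\frac{0.0463}{v-5/2}.
\]
The right side is largest when $V'-1=\frac32(v-1)$. Hence
\[
c-w(A\cup R)<H(\alpha):=\frac{0.137}{\sqrt{8\alpha^2-1}}+\frac{0.0463}{8\alpha^2-5/2}.
\]
The convex function $0.51\alpha+H(\alpha)$ is below $0.53$ at $\alpha=2/3$ and at $\alpha=0.9$. Taking $R$ empty and using Proposition \ref{block}(a), we see that $\alpha>0.9$. Then $H(\alpha)<0.0702$, so $w(A\cup R)>0.465$. This proves the claim.

By Proposition \ref{block}(b), the block $A$ is tight. By Proposition \ref{block}(c), no sublist $R$ of $R_0$ satisfies $\alpha/3\le\sqrt{V(R)}\le2/3$. In particular, every small weight is below $\alpha/3$. If $V(R_0)$ were at least $\alpha^2/9$, adding the small weights one at a time would produce a sublist with variance between $\alpha^2/9$ and $2\alpha^2/9$, which is also excluded. Therefore
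\[
s:=\sqrt{V(R_0)}/\alpha<1/3.
\]

\smallskip
\emph{Step 4: conclusion.} We have $V(\rho-\alpha)=\sum_{a\in L}a^2(a-\alpha)$, and
\[
\sum_{a\in A}a^2(a-\alpha)=\sum_{a\in A}(a-\alpha)^2(a+\alpha)\ge\frac53\alpha^3\tau^2.
\]
Put $\Sigma=\sum_{b\in T}b^2(b-\alpha)$, which is nonnegative. As $V\ge m\alpha^2$,
\begin{equation}\label{rho}
c\rho\ge c\alpha-\frac{c\alpha}m\Bigl(s^2-\frac53\tau^2\Bigr)_+
+\frac cV\Bigl(\Sigma+\sum_{a\in R_0}a^3\Bigr).
\end{equation}

We next show that, for $D=A$ and for $D=A\cup R_0$,
\begin{equation}\label{addT}
w(D\cup T)\le w(D)+(c-e_m)\alpha+c\Sigma/V.
\end{equation}
Only the case $m=8$ needs proof. Let $v=V(D)\ge8\alpha^2>6.48$ and $V'=v+V(T)\ge V-1/9$. For these variances the bracket in Lemma \ref{adding}(b) is at most $0.1/V$. Moreover,
\[
\sum_{b\in T}b^4\le\alpha^2(V'-v)+2\Sigma,\qquad
\frac{\kappa(V'-v)}{(V'-1)^{3/2}}\le\frac{2\kappa}{3\sqrt3\sqrt{v-1}}\le\frac{0.0485}{\sqrt{v-1}}.
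\]
It follows that
\[
w(D\cup T)-w(D)\le\alpha\Bigl[\frac{0.0485\,\alpha}{\sqrt{8\alpha^2-1}}+\frac{0.0463\,\alpha}{8\alpha^2-5/2}\Bigr]+\frac{0.2\,\Sigma}V.
\]
The last bracket decreases in $\alpha$. At $\alpha=0.9$ it is below $0.0292<c-e_8$. This proves \eqref{addT}.

If $s^2>\frac53\tau^2$, then Proposition \ref{block}(d), inequality \eqref{addT} with $D=A\cup R_0$, and \eqref{rho} give $w(L)\le c\rho$.

If $s^2\le\frac53\tau^2$, then Proposition \ref{block}(a) and \eqref{addT} give $w(A\cup T)\le c\alpha+c\Sigma/V$. Add the small weights one at a time. At each step the current variance $v$ is at least $\max\{1,V-1/9\}\ge0.9V$. By Lemma \ref{adding}(a), a weight $a$ increases $w$ by at most $\kappa a^4v^{-3/2}\le ca^3/V$. By \eqref{rho}, we again obtain $w(L)\le c\rho$. This contradiction completes the proof.
\end{proof}

\section{Remarks}\label{remarks}

The numerical input of the proof is finite. Each numerical inequality evaluates a displayed expression, built from elementary functions, $\Phi$ and $\Phi^{-1}$, at a stated point. Every passage from such points to a range of parameters is by convexity or monotonicity.

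We conjecture that \eqref{BE} holds with $C=c$ without the symmetry assumption. This would give $c_1=c$ in the notation of \cite{G10}. The argument above does not prove it. Symmetry is used in the reduction of Section \ref{reduction}, and it makes the replacement error in Lemma \ref{adding} of fourth order. For skew summands that error is of third order, and it is too large to be handled by the triangle inequality \eqref{triangle} alone.

\begin{thebibliography}{99}

\bibitem{BD} Bentkus, V. K. and Dzindzalieta, D. (2015). A tight Gaussian bound for weighted sums of Rademacher random variables. \emph{Bernoulli} \textbf{21} 1231--1237.

\bibitem{DMR} Dedecker, J., Merlev\`ede, F. and Rio, E. (2026). Normal approximation for partial sums: general convex costs. arXiv:2603.01909.

\bibitem{Ess} Esseen, C.-G. (1958). On mean central limit theorems. \emph{Kungl. Tekn. H\"ogsk. Handl. Stockholm} \textbf{121}.

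\bibitem{G07} Goldstein, L. (2007). $L^1$ bounds in normal approximation. \emph{Ann. Probab.} \textbf{35} 1888--1930.

\bibitem{G10} Goldstein, L. (2010). Bounds on the constant in the mean central limit theorem. \emph{Ann. Probab.} \textbf{38} 1672--1689.

\bibitem{GR} Goldstein, L. and Reinert, G. (1997). Stein's method and the zero bias transformation with application to simple random sampling. \emph{Ann. Appl. Probab.} \textbf{7} 935--952.

\bibitem{HC} He, H. and Cheng, G. (2026). The Berry--Esseen constant conjecture is eventually true. arXiv:2609.06358.

\bibitem{HM} Hipp, C. and Mattner, L. (2007). On the normal approximation to symmetric binomial distributions. \emph{Teor. Veroyatn. Primen.} \textbf{52} 610--617.

\bibitem{Hoe} Hoeffding, W. (1955). The extrema of the expected value of a function of independent random variables. \emph{Ann. Math. Statist.} \textbf{26} 268--275.

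\bibitem{HS} H\"ormann, S. and Swan, Y. (2013). A note on the normal approximation error for randomly weighted self-normalized sums. \emph{Period. Math. Hungar.} \textbf{67} 143--154.

\bibitem{MS} Mattner, L. and Shevtsova, I. (2019). An optimal Berry--Esseen type theorem for integrals of smooth functions. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} \textbf{16} 487--530.

\bibitem{Sch} Schulz, J. (2016). \emph{The Optimal Berry--Esseen Constant in the Binomial Case}. Dissertation, Universit\"at Trier.

\bibitem{Sza} Szarek, S. J. (1976). On the best constants in the Khinchin inequality. \emph{Studia Math.} \textbf{58} 197--208.

\bibitem{Tyu} Tyurin, I. (2009). New estimates of the convergence rate in the Lyapunov theorem. arXiv:0912.0726.

\bibitem{Zol} Zolotarev, V. M. (1964). On asymptotically best constants in more exact forms of mean limit theorems. \emph{Teor. Veroyatn. Primen.} \textbf{9} 293--302.

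\end{thebibliography}

\end{document}
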